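\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\textbf{A Short Proof That}\\ \textbf{``Soft'' Affirmative Action Can Backfire}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fershtman and Pavan showed that, when minority candidates are harder to evaluate, enlarging the candidate pool or tilting search toward minorities can lower the probability that a minority candidate is hired. We prove this from first principles. One construction covers both policies, for both myopic and optimizing committees, without invoking a bandit index theorem or checking numerical examples. It also shows that the result holds for every discount factor and for all values, priors, and acceptance thresholds.
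\end{abstract}

\section{Introduction}

Under the NFL's Rooney Rule, a club looking for a head coach must interview minority candidates but may hire whomever it likes. Measures of this kind, which act on who is considered and leave the hiring standard alone, are known as ``soft'' affirmative action (SAA). Fershtman and Pavan (2021), henceforth FP, showed that they can hurt the group they are meant to help. In their model, a committee divides its time between evaluating candidates and looking for new ones, and it learns more slowly about minority candidates. Making search more productive can then reduce minority hiring, and so can redirecting search toward minorities. Both can happen when minority candidates are worth more, are more often qualified, and face a lower bar.

FP establish this in four propositions, one for each policy under a myopic rule and one for each under an optimal rule.\footnote{References to FP's statements and proofs are to the April 2020 version, arXiv:2004.14953.} To find the optimal rule, they relax the problem to a multi-armed bandit. They then apply the theorem of Gittins and Jones (1974), its extension to problems with search for new arms, and a formula for the index of search from Fershtman and Pavan (2019). Each proposition is reduced to its own system of inequalities, for which a numerical solution is exhibited.

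This paper gives a shorter proof of all four propositions, in two steps. The first describes the optimal rule. Read discounting as a risk that the position is cancelled, and decide in advance, by coin tosses, which actions would end the process. A single inequality, valid for every outcome of the tosses, then bounds the payoff of every rule, and its equality cases are the optimal rules.

The second step is to start from a point of indifference. We arrange for search to be exactly as attractive as a second look at a non-minority candidate. Tilting search toward minorities makes it less attractive, so an arbitrarily small tilt across this point wins non-minority candidates a second look. The loss to minorities does not vanish with the size of the tilt, whereas the gain does. In the same example, minorities fare better still when search is impossible.

The model, the economic mechanism, the use of conclusive positive signals, and the calculation of hiring probabilities by rounds of search are all FP's. They build on the theory of statistical discrimination of Phelps (1972). Our description of the optimal rule is a special case of known results on bandits with arriving arms (Whittle, 1981; Weiss, 1988; Keller and Oldale, 2003; FP's Lemmas 1 and 2), and our direct proof of it borrows two ideas. One is to view an index as reward per chance of termination (Sonin, 2008; see also Cowan et al., 2023). The other is to bound all rules by a static quantity that the index rule attains (Weber, 1992; Kleinberg et al., 2016; and, for nested search, Zhang, 2026). What we add is the short form these ideas take in the recruitment problem, and the indifference construction.

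\section{Model}

We use FP's model. A committee has one position to fill, and candidates belong to category $A$ or $B$. A $j$-candidate is qualified with probability $p_0^j$, independently of other candidates. Hiring her is worth $v^j>0$ if she is qualified and zero otherwise. The pool starts with one candidate of each category.

In each period $t=0,1,\dots$ the committee takes one action. It may \emph{search}, which adds a new $j$-candidate to the pool with probability $\mu^j$ and nobody with probability $1-\mu^A-\mu^B$. Or it may \emph{evaluate} a member of the pool, who passes or fails. A qualified $j$-candidate passes with probability $q_H^j$, and an unqualified one fails with probability $q_L^j\ge1-q_H^j$. Results are independent given qualifications. Category $A$ is the \emph{minority} if $q_H^A\le q_H^B$ and $q_L^A\le q_L^B$, with at least one inequality strict.

A $j$-candidate is hired, and the process ends, as soon as the posterior probability that she is qualified reaches $\bar P^j$, where $0<p_0^j<\bar P^j\le1$. A hire in period $T$ is discounted by $\delta^T$, where $\delta\in(0,1)$, and never hiring pays zero. A rule for choosing actions is \emph{optimal} if it maximizes the expected discounted value of the hire.

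The parameters $(\delta,v,p_0,\bar P)$ are arbitrary and fixed throughout. We shall choose $\mu$ and $q$, always with
\begin{equation}\label{eq:tech}
q_L^A=q_L^B=1,\qquad 0<q_H^A<q_H^B<1.
\end{equation}
Then $A$ is the minority. A pass proves qualification and a failure lowers the posterior, so the first candidate to pass is hired. After $n$ failures, a $j$-candidate passes her next evaluation with probability
\[
\lambda_n^j=\frac{p_0^j\,q_H^j(1-q_H^j)^n}{p_0^j(1-q_H^j)^n+1-p_0^j}\in(0,1),
\]
which decreases strictly to zero as $n$ grows.

\section{Myopic Recruitment}

A myopic committee values an evaluation at $v^j$ times the probability that it leads to an immediate hire. It values search at the discounted expected myopic value of evaluating a newcomer. It always takes an action of highest value. We call these values \emph{indices}. Under \eqref{eq:tech}, the index of a $j$-candidate with $n$ failures is $I_n^j=\lambda_n^jv^j$, and the index of search is $W(\mu)=\delta(\mu^AI_0^A+\mu^BI_0^B)$.

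Write $\gamma^A(q,\mu)$ for the probability that a myopic committee ever hires an $A$-candidate. Following FP, \emph{expanding the pool} means moving from $\vec0$ to $\mu$, and \emph{redirecting search} means moving from $\mu$ to $(\mu^A+\zeta,\mu^B-\zeta)$.

\begin{prop}\label{prop:myopic}
For every $(\delta,v,p_0,\bar P)$, there are signals $q$ that make $A$ the minority, a search technology with $\mu^A>\mu^B>0$, and a shift $\zeta\in(0,\mu^B)$ such that, however ties are broken,
\[
\gamma^A(q,\vec0)>\gamma^A(q,\mu)>\gamma^A\bigl(q,(\mu^A+\zeta,\mu^B-\zeta)\bigr).
\]
Under all three technologies, an unevaluated candidate of either category has a strictly higher index than search.
\end{prop}

Take $v^A>v^B$, $p_0^A>p_0^B$, and $\bar P^A<\bar P^B$. The two inequalities then give FP's Propositions 1 and 2, and the last sentence verifies their standing assumption on the myopic rule.\footnote{As in FP's proofs, the claim about redirecting search is for some $\zeta>0$. In their examples and in ours, a shift too small to change the ranking of the indices helps minorities.} Expanding the pool hurts because a minority candidate who would have been evaluated repeatedly is now dropped after one failure. Redirecting search hurts because non-minority candidates, and only they, gain a second evaluation.

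\section{Optimal Recruitment}

An optimizing committee also ranks its actions by indices. They are close enough in form to the myopic ones that the same construction applies.

\subsection{Preliminaries}

Assume \eqref{eq:tech}. Instead of discounting, imagine that the position is cancelled with probability $1-\delta$ at the end of each period without a hire. This leaves every rule's expected payoff unchanged. Evaluating a $j$-candidate with $n$ failures now ends the process, by a hire or a cancellation, with probability $\pi_n^j$. Given that it does, it pays $I_n^j$ on average, where
\[
\pi_n^j=1-\delta+\delta\lambda_n^j,\qquad I_n^j=\frac{\lambda_n^jv^j}{\pi_n^j}.
\]
For an optimizing committee, this $I_n^j$ is the index of the evaluation. It too decreases strictly to zero in $n$.

To define the index of search, \emph{mark} the potential evaluations $n=0,1,\dots$ of a $j$-candidate independently, with probabilities $\pi_n^j$. Let $Y^j$ be the highest index of a marked evaluation, and put
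\[
h^j(x)=\frac{\delta}{1-\delta}\,\E(Y^j-x)^+,\qquad x\ge0.
\]
The functions $h^j$ are continuous, nonnegative, and nonincreasing. Hence the equation
\begin{equation}\label{eq:W}
W=\mu^Ah^A(W)+\mu^Bh^B(W),
\end{equation}
which is a reservation-wage equation as in McCall (1970), has a unique solution $W(\mu)\ge0$. This is the index of search.

\begin{lem}\label{lem:index}
Under \eqref{eq:tech}, a rule is optimal if and only if, with probability one, it takes an available action of highest index in every period.
\end{lem}

\subsection{The two policies}

Write $\Gamma^A(q,\mu)$ for the probability that an optimal rule ever hires an $A$-candidate. This probability is computed in the original model, without cancellation.

\begin{prop}\label{prop:optimal}
For every $(\delta,v,p_0,\bar P)$, there are signals $q$ that make $A$ the minority, a search technology with $\mu^A>\mu^B>0$, and a shift $\zeta\in(0,\mu^B)$ such that, whichever optimal rules are used,
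\[
\Gamma^A(q,\vec0)>\Gamma^A(q,\mu)>\Gamma^A\bigl(q,(\mu^A+\zeta,\mu^B-\zeta)\bigr).
\]
Under all three technologies, an unevaluated candidate of either category has a strictly higher index than search.
\end{prop}

With $v^A>v^B$, $p_0^A>p_0^B$, and $\bar P^A<\bar P^B$, this gives FP's Propositions 3 and 4.

\section{Discussion}

Because values, priors, and thresholds are arbitrary, no advantage along these dimensions is enough by itself to rule out backfiring. The harm from expanding the pool can also be large. In the construction, the probability of a minority hire falls from at least $p_0^A(1-p_0^B)$ to a level as close to zero as we wish.

Like FP's, these are possibility results. Our examples have slow evaluation of minority candidates and a search that seldom finds anyone, and the loss from redirecting search may be small. We have not reproved FP's description of the optimal rule for general signals, which the results do not need.

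\appendix
\section{Proofs}

\noindent\textbf{Proof of Propositions \ref{prop:myopic} and \ref{prop:optimal}.} Fix either kind of committee, and use its indices. It always takes an action of highest index, by definition or by Lemma \ref{lem:index}. In the myopic case put $h^j\equiv\delta I_0^j$, so that \eqref{eq:W} defines $W(\mu)$ in both cases. In both cases,
\begin{equation}\label{eq:h}
\delta(I_0^j-x)\le h^j(x)\le\frac{\delta}{1-\delta}I_0^j\qquad(x\ge0).
\end{equation}
For the optimizing committee, this holds because $Y^j\le I_0^j$, with equality with probability $\pi_0^j\ge1-\delta$. Let $G(\mu)$ stand for $\gamma^A(q,\mu)$ or $\Gamma^A(q,\mu)$, as appropriate.

\medskip
\emph{A point of indifference.} Let $q_L^A=q_L^B=1$ and $q_H^A=\varepsilon\in(0,1/2)$, and put $w=(I_0^A+I_1^A)/2$. As $\varepsilon\to0$, the numbers $\lambda_0^A$, $I_0^A$, and $w$ tend to zero. As a function of $q_H^B\in[1/2,1]$, the index $I_1^B$ is continuous, positive at $1/2$, and zero at $1$. So for small $\varepsilon$ we can choose $q_H^B\in(1/2,1)$ with $I_1^B=w$.

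With this choice, $\lambda_0^B\ge p_0^B/2$ and $I_0^B\ge p_0^Bv^B/2$. By \eqref{eq:h}, $h^B(w)$ stays bounded away from zero as $\varepsilon\to0$, while $h^A(w)\to0$. Hence
\[
m=\frac{w}{2h^A(w)+h^B(w)}
\]
is positive and tends to zero. Fix $\varepsilon$ so small that
\begin{equation}\label{eq:small}
I_0^B>I_0^A,\qquad h^B(w)>h^A(w),\qquad 3m<1,\qquad
\lambda_0^A+\frac{2\lambda_0^A}{\lambda_0^B}<p_0^A(1-p_0^B).
\end{equation}

For $|z|<m/2$, let $\mu_z=(2m+z,\,m-z)$. This technology is feasible, and $\mu_z^A>\mu_z^B>0$. The function $x\mapsto x-\mu_z^Ah^A(x)-\mu_z^Bh^B(x)$ increases at rate at least one, vanishes at $W(\mu_z)$, and equals $z\,(h^B(w)-h^A(w))$ at $w$. Therefore $W(\mu_z)\to w$ as $z\to0$, and $w-W(\mu_z)$ has the sign of $z$. For all small $z>0$, it follows that
\begin{equation}\label{eq:order}
I_0^B>I_0^A>W(\mu_{-z})>I_1^B>W(\mu_z)>\max\{I_1^A,I_2^B\}.
\end{equation}
We take $\mu=\mu_{-z}$ and $\zeta=2z$, so that redirecting search leads to $\mu_z$. The last sentence of each proposition follows from \eqref{eq:order} and $W(\vec0)=0$.

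\medskip
\emph{Fixed pool} ($\vec0$). The committee never searches. Each candidate's indices are positive and tend to zero, so neither candidate is abandoned forever while the position is open. If the $A$-candidate is qualified and the $B$-candidate is not, the former is therefore hired almost surely. Thus $G(\vec0)\ge p_0^A(1-p_0^B)$.

\medskip
\emph{Expanded pool} ($\mu_{-z}$). By \eqref{eq:order}, until someone passes, the committee evaluates the initial $B$-candidate once, evaluates the initial $A$-candidate once, and then searches repeatedly, giving each newcomer one evaluation. Each round of search ends in a $j$-hire with probability $\mu_{-z}^j\lambda_0^j$. Hence
\begin{equation}\label{eq:before}
G(\mu_{-z})=(1-\lambda_0^B)\bigl[\lambda_0^A+(1-\lambda_0^A)\,s(-z)\bigr],
\qquad\text{where }\ s(y)=\frac{\mu_y^A\lambda_0^A}{\mu_y^A\lambda_0^A+\mu_y^B\lambda_0^B}.
\end{equation}
Since $s(-z)<2\lambda_0^A/\lambda_0^B$, the last inequality in \eqref{eq:small} gives $G(\mu_{-z})<G(\vec0)$.

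\medskip
\emph{Redirected search} ($\mu_z$). By \eqref{eq:order}, behavior changes in only one way: $B$-candidates get a second evaluation. The initial candidates are evaluated in the order $B,A,B$. Each round of search then ends in an $A$-hire with probability $\mu_z^A\lambda_0^A$, and in a $B$-hire with probability at least $\mu_z^B\lambda_0^B$. Hence
\begin{equation}\label{eq:after}
G(\mu_z)\le(1-\lambda_0^B)\bigl[\lambda_0^A+(1-\lambda_0^A)(1-\lambda_1^B)\,s(z)\bigr].
\end{equation}
As $z\to0$, both $s(z)$ and $s(-z)$ tend to $s(0)>0$, while $\lambda_1^B>0$ stays fixed. So for small $z>0$ we have $(1-\lambda_1^B)s(z)<s(-z)$, and \eqref{eq:before} and \eqref{eq:after} give $G(\mu_z)<G(\mu_{-z})$.\footnote{As in FP, the conclusions persist on an open set of parameters, with $q_L^A=q_L^B=1$ held fixed. They follow from the ranking \eqref{eq:order} and two strict inequalities between rational functions of the parameters. The ranking is an open condition because $W(\mu)-x$ has the sign of $\mu^Ah^A(x)+\mu^Bh^B(x)-x$, and $h^j$ is jointly continuous in $x$ and the parameters. Indeed, $\E(Y^j-x)^+=\sum_n(I_n^j-x)^+\pi_n^j\prod_{i<n}(1-\pi_i^j)$, and the $n$th term is at most $\delta^nv^j$.} $\hfill\blacksquare$

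\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:index}.} Work in the model with cancellation, and write $W=W(\mu)$. While the process continues, every evaluation has been a failure, so we may draw all the randomness in advance, unseen by the committee. Let block $0$ consist of all potential evaluations of the two initial candidates. For $k\ge1$, let block $k$ consist of the $k$th search and all potential evaluations of the candidate it would find, if any. Draw the outcomes of the searches. Then, independently, mark each search with probability $1-\delta$ and each evaluation with its probability $\pi_n^j$.

The process ends at the first marked action taken, which comes in finite time almost surely. Let $X$ be the index of that action if it is an evaluation, and let $X=0$ if it is a search. The rule's expected payoff is $\E X$.

\medskip
\emph{Upper bound.} Let $M_k$ be the largest value of $(I-W)^+$ over the indices $I$ of marked evaluations in block $k$, or zero if there are none. For $k\ge1$, let $Z_k=-W$ if the $k$th search is marked, and $Z_k=M_k$ otherwise. By \eqref{eq:W},
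\[
\E Z_k=-(1-\delta)W+\delta\sum_j\mu^j\,\E(Y^j-W)^+=0.
\]
If $N$ is the number of searches the rule makes, then
\begin{equation}\label{eq:key}
X-W\le M_0+Z_1+\dots+Z_N.
\end{equation}
Indeed, the term for the block containing the last action is at least $X-W$, and all other terms are nonnegative.

The event $\{N\ge k\}$ depends only on blocks $0,\dots,k-1$ and on any randomization by the rule, so it is independent of $Z_k$. Its probability is at most $\delta^{k-1}$, and the $Z_k$ are uniformly bounded. Thus $\E(Z_1+\dots+Z_N)=\sum_k\Pr(N\ge k)\,\E Z_k=0$. Every rule therefore pays at most $W+\E M_0$, a number that does not depend on the rule. It attains this bound if and only if \eqref{eq:key} is almost surely an equality.

\medskip
\emph{Highest-index rules attain the bound.} Such a rule searches only after performing all evaluations with index above $W$ of the candidates in the pool. These were unmarked, so $M_k=0$ for $k<N$. If the last action is a search, both sides of \eqref{eq:key} equal $-W$. If it is an evaluation, its index $X$ is at least $W$. Since each candidate's indices decrease, $X$ is also at least the index of every unperformed evaluation in blocks $0,\dots,N$. Then $X-W=\max_{k\le N}M_k=M_N$, and \eqref{eq:key} is again an equality.

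\medskip
\emph{Other rules do not.} Suppose that, with positive probability, a rule takes an action $a$ whose index is not the highest available. The marks of actions not yet taken are independent of the history. If the index of $a$ is below $W$, then $a$ is an evaluation. With positive probability it is marked, and then the left side of \eqref{eq:key} is negative while the right side is not. Otherwise, some available evaluation has an index $I$ above both $W$ and the index of $a$. With positive probability, it and $a$ are both marked. The right side of \eqref{eq:key} then exceeds the left by at least $I-X>0$ if $a$ is an evaluation, and by at least $I-W>0$ if $a$ is a search. $\hfill\blacksquare$

\end{document}
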